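\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\GN}{\mathbb{G}(n,\PN)}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\title[Gauss maps of smooth varieties of general type]
{On Gauss maps of smooth varieties of general type in positive characteristic}
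\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 14G17}
\keywords{Gauss map, variety of general type}

\begin{document}

\begin{abstract}
By a theorem of Kaji, the Gauss map of a smooth projective curve of genus at least two is generically injective in every characteristic. We study this problem in higher dimension and in characteristic $p>0$, with the following results.
(1)~In each dimension $n\geq 3$ and for each $s$ prime to $p$, there is a smooth projective variety of general type all of whose tangent spaces are tangent at exactly $s$ points.
(2)~After a base change preserving its Galois group, every finite separable extension of function fields is the separable part of the Gauss map of a smooth variety of general type.
(3)~A smooth non-linear variety of Picard number one has the same Euler characteristic as the normalization of its Gauss image.
\end{abstract}

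\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $p$. For a smooth non-linear projective variety $X\subset\PN$ of dimension $n$, the embedded tangent spaces define a morphism $\gamma=\gamma_X:X\to\GN$, the \emph{Gauss map}. F.~L.~Zak proved that $\gamma$ is finite, and that it is birational onto its image when $p=0$ \cite[I, 2.8]{Zak}. From now on we assume $p>0$.

For singular varieties, inseparable Gauss maps are almost arbitrary. S.~Fukasawa \cite{Fukasawa} realized every projective variety as a general fiber. K.~Furukawa and A.~Ito \cite{FI} prescribed the image and the family of fibers, and for $p\geq3$ they realized every inseparable extension of function fields. These constructions are birational, and they do not tell us what happens for smooth $X$.

The study of the smooth case goes back to S.~L.~Kleiman \cite[p.~342]{Kleiman}, who asked whether all the tangent lines of a smooth curve can have two or more points of contact. H.~Kaji \cite{Kaji86,Kaji89} and J.~Rathmann \cite{Rathmann} gave examples, which are rational or elliptic curves. Kaji also showed that these are the only possible genera: for a smooth curve of genus at least two, $\gamma$ is purely inseparable onto its image \cite{Kaji89}, and this image determines the curve \cite{Kaji93}. See also Kleiman and R.~Piene \cite{KP}, and Y.~Wakabayashi \cite{Wakabayashi} for the possible inseparable degrees.

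This leads to the question whether the Gauss map of a smooth variety of general type is always generically injective. Kaji and A.~Noma proved generic injectivity under a positivity assumption on the cotangent bundle \cite{KN}, and Noma proved it for weighted complete intersections of general type with $n\geq3$ \cite{Noma97}. Noma \cite{Noma01} also found examples of separable degree greater than one when either hypothesis is weakened, namely smooth varieties of Kodaira dimension less than $n$, and normal varieties of general type with isolated singularities.

We answer the question negatively in every positive characteristic and every dimension $n\geq3$.

\begin{thm}\label{thm:fibers}
For each $n\geq3$ there is a smooth projective variety $Y$ of dimension $n$ with the following property. Let $s,e$ be positive integers with $p\nmid s$. Then there is a smooth projective variety $X\subset\PN$ with nef and big canonical divisor such that $\gamma_X(X)\simeq Y$, and $\gamma_X:X\to\gamma_X(X)$ is a torsor under $\mu_{sp^e}$.

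In particular, $X$ is of general type, the separable and inseparable degrees of $\gamma_X$ are $s$ and $p^e$, and every embedded tangent space is tangent to $X$ at exactly $s$ points. Moreover, $\PN$ contains infinitely many pairwise disjoint such varieties with the same Gauss image.
\end{thm}

Thus neither of Kaji's two theorems extends to smooth varieties of general type. In Theorem~\ref{thm:fibers}, the separable part of $\gamma_X$ is cyclic. If we allow the dimension to grow, it can be arbitrary. The next result is a counterpart for smooth varieties of the realization theorem \cite[Theorem~1.2]{FI}.

\begin{thm}\label{thm:fields}
Let $K$ be a finitely generated field over $\kk$, and let $L/K$ be a finite separable extension. Then there is a smooth projective variety $X\subset\PN$ with nef and big canonical divisor satisfying the following conditions.
\begin{enumerate}
\item The image $Y=\gamma_X(X)$ is smooth, and $\gamma_X$ is the composite of a finite purely inseparable morphism $X\to X'$ and a finite \'etale morphism $X'\to Y$.
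\item There is an inclusion $K\subset K(Y)$ such that $K(X')=L\otimes_KK(Y)$. The Galois closures of $K(X')/K(Y)$ and $L/K$ have the same group.
\end{enumerate}
In particular, every finite transitive permutation group occurs as the monodromy group of the points of contact of the tangent spaces to a smooth variety of general type.
\end{thm}

Kaji's theorem on injectivity follows from a more precise statement: a smooth curve and its Gauss image have the same geometric genus \cite{Kaji89}. In this form the theorem does have a generalization. We denote by $\chi$ the $\ell$-adic Euler characteristic, where $\ell\neq p$.

\begin{thm}\label{thm:euler}
Let $X\subset\PN$ be a smooth non-linear projective variety, and let $Y$ be the normalization of $\gamma_X(X)$.
\begin{enumerate}
\item If $K_X$ is numerically a rational multiple of the hyperplane class, then $\chi(X)=\chi(Y)$. This applies to every $X$ of Picard number one.
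\item If $X$ is a surface, then $\chi(X)\leq\chi(Y)$, with no assumption on $K_X$.
\end{enumerate}
\end{thm}

Our constructions have two ingredients. The first is a criterion for a finite morphism of smooth varieties to be a Gauss map. It uses subvarieties of a bundle which are everywhere tangent to the fibers. This idea is due to Kaji \cite{Kaji89} for curves, and a birational form of it is used in \cite{FI}. The second is an explicit smooth family of surfaces over $\PP^1$ with nef and big relative canonical divisor. By base change it gives a threefold of general type which is smooth over an elliptic curve. No such threefold exists in characteristic zero \cite{VZ,PS}.

We do not settle the question of generic injectivity for surfaces of general type, or for varieties with ample canonical divisor (see Remarks~\ref{rem:limits} and~\ref{rem:surfaces}).

The criterion is proved in \S2, and the family is constructed in \S3. We combine them in \S4 to prove Theorem~\ref{thm:fibers}. In \S5 we deduce Theorem~\ref{thm:fields} with the help of equivariant alterations. The proof of Theorem~\ref{thm:euler} in \S6 is independent of the other sections.

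\section{Subvarieties of vector bundles}

Let $Y$ be a smooth projective variety of dimension $n$, with absolute Frobenius morphism $F$. We fix
\begin{itemize}
\item a vector bundle $\sB_0$ of rank $r\geq1$ on $Y$, and
\item a subbundle $\sG\subset T_Y$ of rank $n-r\geq2$.
\end{itemize}
Let $b:B\to Y$ be the total space of $\sB:=F^*\sB_0$. We consider smooth projective subvarieties $X\subset B$ such that
\begin{equation}\label{eq:tangent}
T_xX=(d_xb)^{-1}(\sG_{b(x)})\qquad\text{for every closed point }x\in X.
\end{equation}
Such an $X$ has dimension $n$. The morphism $b|_X$ is proper and affine, so it is finite and surjective.

\begin{thm}\label{thm:criterion}
There are an injective morphism $\varphi:B\to\PN$ and a closed immersion $\iota:Y\to\GN$ with the following property. For every smooth projective subvariety $X\subset B$ satisfying \eqref{eq:tangent}, the restriction $\varphi|_X$ is a closed immersion whose Gauss map is $\iota\circ b|_X$.
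\end{thm}

\begin{proof}
\emph{Step 1.} Choose a very ample line bundle $A$ on $Y$ such that $\sB_0^\vee\otimes A$ is generated by global sections $\tau_1,\dots,\tau_c$. The sections $F^*\tau_i$ of $\sB^\vee\otimes A^p$ give sections of $b^*A^p$ which are linear on the fibers of $b$. Set $U_0=H^0(Y,A^p)^\vee$ and $U_1=\kk^c$, and let $\PN$ be the space of lines in $U_0\oplus U_1$. We define $\varphi$ by $H^0(Y,A^p)$ together with the $F^*\tau_i$.

Trivialize $A$ and $\sB_0$ locally, and use the induced trivializations of $A^p$ and $\sB$. Then
\begin{equation}\label{eq:phi}
\varphi(y,u)=\Bigl[\,v(y),\ \sum_{j=1}^r u_jw_j(y)\,\Bigr].
\end{equation}
Here $y\mapsto[v(y)]$ is the embedding of $Y$ by $|A^p|$, and the coordinates of the $U_1$-valued functions $w_j$ are the $p$-th powers of the components of the $\tau_i$. In particular $dw_j=0$, and $w_1(y),\dots,w_r(y)$ are linearly independent at every point.

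The projection of $\varphi$ to the first summand recovers $b$, and $\varphi$ embeds each fiber of $b$. Hence $\varphi$ is injective on points and on tangent vectors. Since $X$ is projective, $\varphi|_X$ is a closed immersion.

\smallskip
\emph{Step 2.} The subspaces
\[
E_0(y)=\kk\,v(y)+\{\eta v\mid\eta\in\sG_y\}\subset U_0,\qquad
E_1(y)=\sum_j\kk\,w_j(y)\subset U_1
\]
do not depend on the trivializations. They form subbundles of ranks $n-r+1$ and $r$. Let $\iota:Y\to\GN$ be the morphism defined by $E_0\oplus E_1$.

At $x=(y,u)\in X$, condition \eqref{eq:tangent} says that $T_xX=\sG_y\oplus\kk^r$. By \eqref{eq:phi} and $dw_j=0$, the affine cone over the embedded tangent space at $\varphi(x)$ is spanned by
\[
\Bigl(v(y),\sum_j u_jw_j(y)\Bigr),\qquad
(0,w_j(y))\ \ (1\leq j\leq r),\qquad
(\eta v,0)\ \ (\eta\in\sG_y).
\]
This span is $E_0(y)\oplus E_1(y)$. Therefore the Gauss map is $\iota\circ b|_X$.

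\smallskip
\emph{Step 3.} It remains to show that $\iota$ is a closed immersion. It suffices to prove this for the morphism $\iota_0$ to a Grassmann variety defined by $E_0$. We regard sections of $A^p$ as linear forms on $U_0$.

For $y\neq y'$, take a section of $A$ which vanishes at $y'$ but not at $y$. Its $p$-th power vanishes on $E_0(y')$ but not on $E_0(y)$. Thus $\iota_0$ is injective.

Let $\eta\in T_yY$ be non-zero. Since $\sG$ has rank at least two, it has a local section $\zeta$ such that $\eta$ and $\zeta(y)$ are linearly independent. Choose sections $l_0,l_1,l_2$ of $A$ with $l_0(y)\neq0$, such that $x_1=l_1/l_0$ and $x_2=l_2/l_0$ vanish at $y$ and satisfy
\[
\eta x_1=(\zeta x_2)(y)=1,\qquad \eta x_2=(\zeta x_1)(y)=0.
\]
Trivialize $A$ by $l_0$, and put $\sigma=l_0^{p-2}l_1l_2$. Then $\langle\sigma,v\rangle=x_1x_2$, so $\sigma$ vanishes on $E_0(y)$. On the other hand, $\zeta v$ is a local section of $E_0$, and
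\[
\langle\sigma,\eta(\zeta v)\rangle=\eta\bigl(x_2\,\zeta x_1+x_1\,\zeta x_2\bigr)=1.
\]
Hence $\eta(\zeta v)\notin E_0(y)$, which shows that $d\iota_0(\eta)\neq0$.
\end{proof}

\section{A smooth family of surfaces over the projective line}

The aim of this section is the following proposition.

\begin{prop}\label{prop:family}
There are a smooth projective threefold $S$ and a smooth morphism $S\to\PP^1$ with connected fibers such that $K_{S/\PP^1}$ is nef and big.
\end{prop}

Smooth non-isotrivial families over $\PP^1$ of abelian surfaces and of K3 surfaces are well known in positive characteristic (see \cite{MB,Schroer}). To obtain surfaces of general type, we use two equations modeled on those of the Deligne--Lusztig surfaces of type $A_2$ \cite{DL}. Some members of the resulting family have rational double points. We choose the coefficients so that these points can be resolved simultaneously without any base change.

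\subsection{Simultaneous resolution}

Let $T$ be a smooth curve. For a finite family $(\alpha_j)_{j\in J}$ of pairwise distinct regular functions on an open subset $U\subset T$, we set
\[
V_J=\Bigl\{\,\xi\eta=\prod_{j\in J}(z-\alpha_j)\,\Bigr\}\subset\A^3\times U.
\]
The morphism $V_J\to U$ fails to be smooth only where $\xi=\eta=0$ and $z=\alpha_i=\alpha_j$ for some $i\neq j$. This is a finite set. The next lemma is the classical construction of Atiyah and Brieskorn, in a form which preserves projectivity.

\begin{lem}\label{lem:resolution}
Let $W$ be a threefold with a morphism $W\to T$ which is smooth outside a finite set $\Sigma\subset W$. Let $D_1,\dots,D_r$ be prime divisors on $W$. Assume that every point of $\Sigma$ has an open neighborhood $W^\circ$ with an \'etale $T$-morphism to some $V_J$, where $J\subset\{1,\dots,r\}$, such that $D_j\cap W^\circ$ is the inverse image of $\{\xi=z-\alpha_j=0\}$ for $j\in J$ and is empty for $j\notin J$.

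Then there is a projective birational morphism $\nu:S\to W$ such that $S\to T$ is smooth, $\nu$ is an isomorphism over $W\setminus\Sigma$, and $\dim\nu^{-1}(\Sigma)\leq1$.
\end{lem}

\begin{proof}
We use induction on $r$. If $r=0$, then $V_J=\{\xi\eta=1\}$, and $W\to T$ is already smooth.

Otherwise let $W_1\to W$ be the blow-up along $D_r$. It is an isomorphism over $W\setminus\Sigma$, where $D_r$ is Cartier, and over each $W^\circ$ with $r\notin J$. If $r\in J$, the blow-up of the ideal $(\xi,z-\alpha_r)$ on $V_J$ lies in $V_J\times\PP^1$ and has two charts:
\begin{align*}
\xi&=\xi'(z-\alpha_r), & \xi'\eta&=\prod_{j\in J\setminus\{r\}}(z-\alpha_j);\\
z-\alpha_r&=z'\xi, & \eta&=z'\prod_{j\in J\setminus\{r\}}(z'\xi+\alpha_r-\alpha_j).
\end{align*}
The second chart is smooth over $T$. The first is $V_{J\setminus\{r\}}$, and in it the strict transform of $\{\xi=z-\alpha_j=0\}$ is $\{\xi'=z-\alpha_j=0\}$ for $j\neq r$.

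Blowing up commutes with \'etale base change. Hence the non-smooth locus of $W_1\to T$ is a finite set lying over $\Sigma$, and $W_1$ satisfies the hypothesis with the strict transforms of $D_1,\dots,D_{r-1}$. The fibers of $W_1\to W$ have dimension at most one, so we conclude by induction.
\end{proof}

\subsection{Equations}

Let $t_0,t_1$ be homogeneous coordinates on $\PP^1$. For $c\in\FF_{p^3}$, put $\alpha_c=ct_0+c^pt_1$. These linear forms constitute an $\FF_p$-vector space of dimension three. Therefore
\[
P(z):=\prod_{c\in\FF_{p^3}}(z-\alpha_c)=z^{p^3}+a_2z^{p^2}+a_1z^p+a_0z,
\]
where $a_i\in\kk[t_0,t_1]$ is homogeneous of degree $p^3-p^i$, and $a_0\neq0$. At any point of $\PP^1$, the equation $ct_0+c^pt_1=0$ has at most $p$ solutions $c$. Thus $0$ is a root of $P$ of multiplicity at most $p$ there, and so
\begin{equation}\label{eq:a0a1}
a_0\text{ and }a_1\text{ have no common zero on }\PP^1.
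\end{equation}

Let $\PP_x$ and $\PP_y$ be the $\PP^2$-bundles over $\PP^1$ of rank one quotients of $\sO(p)\oplus\sO^{\oplus2}$ and of $\sO\oplus\sO(1)^{\oplus2}$, respectively. We denote their tautological classes by $H_x$ and $H_y$, and the class of $\sO_{\PP^1}(1)$ by $\Lambda$. We use the same letters for pull-backs. All three classes are nef, and $H_x+\Lambda$ is ample on $\PP_x$. The homogeneous fiber coordinates are sections of the following classes:
\[
x_0:\ H_x-p\Lambda,\qquad x_1,x_2:\ H_x,\qquad
y_0:\ H_y,\qquad y_1,y_2:\ H_y-\Lambda.
\]
We set
\[
R(x,x_0)=x^{p^2}+a_2x^px_0^{p^2-p}+a_1xx_0^{p^2-1},\qquad R(x)=R(x,1).
\]
The polynomial $R(x)$ is $\FF_p$-linear, and $P(z)=R(z^p)+a_0z$. Let $W\subset\PP_x\times_{\PP^1}\PP_y$ be the zero scheme of
\begin{align*}
f_1&=y_0^px_0+y_1^px_1+y_2^px_2,\\
f_2&=-a_0x_0^{p^2}y_0+R(x_1,x_0)\,y_1+R(x_2,x_0)\,y_2.
\end{align*}
These are sections of $H_x+pH_y-p\Lambda$ and of $p^2H_x+H_y-\Lambda$, respectively. Both are symmetric in the indices $1$ and $2$.

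After trivializing $\Lambda$ locally, consider the chart
\[
x_0=y_1=1,\qquad x_2=v,\qquad y_2=w,\qquad y_0=-z.
\]
The equation $f_1=0$ gives $x_1=z^p-w^pv$. Substituting this in $f_2$, we find that $W$ is the hypersurface
\begin{equation}\label{eq:chart}
P(z)=R(w^pv)-wR(v)
\end{equation}
in the variables $z,v,w$. The right hand side vanishes identically when $w\in\FF_p$.

For $c\in\FF_{p^3}$ and $(\lambda_1,\lambda_2)\in\FF_p^2\setminus\{0\}$, the conditions
\[
[y_0:y_1:y_2]=[-\alpha_c:\lambda_1:\lambda_2],\qquad f_1=0
\]
define a $\PP^1$-bundle over $\PP^1$. If $\lambda_1\neq0$, its intersection with the above chart is $\{w=\lambda_2/\lambda_1,\ z=\alpha_{c/\lambda_1}\}$, so it is contained in $W$ by \eqref{eq:chart}. By symmetry it is also contained in $W$ if $\lambda_1=0$. Let $D_1,\dots,D_r$ be the distinct surfaces obtained in this way.

\subsection{Construction of the family}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
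\emph{Step 1.} Let $\Sigma\subset W$ be the set where the relative differentials of $f_1$ and $f_2$ over $\PP^1$ are linearly dependent. We show that $\Sigma$ is finite.

Write $f_2=\sum G_i(x)y_i$. In homogeneous fiber coordinates,
\[
df_1=\sum y_i^p\,dx_i\neq0,\qquad df_2=\sum G_i\,dy_i+\sum y_i\,dG_i.
\]
Hence $G_0=G_1=G_2=0$ at each point of $\Sigma$. If $x_0=0$ at such a point, then $G_1=x_1^{p^2}$ and $G_2=x_2^{p^2}$ cannot both vanish. So $x_0\neq0$. It follows that $a_0=0$, and that $a_1\neq0$ by \eqref{eq:a0a1}. Moreover $(y_1,y_2)\neq(0,0)$, because $f_1=0$.

By symmetry we may assume that the point lies in the chart \eqref{eq:chart}. The partial derivative of the right hand side of \eqref{eq:chart} with respect to $v$ is $a_1(w^p-w)$. Thus our point satisfies
\[
a_0=0,\qquad w\in\FF_p,\qquad R(v)=0,\qquad P(z)=0.
\]
These conditions define a finite set.

Consequently $W\to\PP^1$ is smooth of relative dimension two outside a finite set. Every component of $W$ has dimension at least three, so $W$ is a local complete intersection of dimension three, and it is normal. Each fiber is a two-dimensional complete intersection of ample divisors in $\PP^2\times\PP^2$, and hence is connected. In particular $W$ is irreducible.

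\smallskip
\emph{Step 2.} We check the hypothesis of Lemma~\ref{lem:resolution}. Take a point of $\Sigma$ in the chart \eqref{eq:chart}, with $w=\lambda\in\FF_p$. We can write
\[
R(w^pv)-wR(v)=(w-\lambda)\,h(w,v),
\]
where $h$ is a polynomial whose coefficients are regular functions on the base. Differentiating with respect to $w$ gives $h(\lambda,v)=-R(v)$. Hence $\partial h/\partial v=-a_1\neq0$ at our point. Therefore $\xi=w-\lambda$, $\eta=h$ and $z$ are relative \'etale coordinates on the ambient affine space near this point. In these coordinates $W$ is given by
\[
\xi\eta=\prod_{c\in\FF_{p^3}}(z-\alpha_c).
\]
The divisors $\{\xi=z-\alpha_c=0\}$ are the $D_j$ on which $w=\lambda$, and the other $D_j$ do not contain the point.

Lemma~\ref{lem:resolution} now gives a projective birational morphism $\nu:S\to W$ with $S$ smooth over $\PP^1$. The fibers of $\nu$ are connected because $W$ is normal. So the fibers of $S\to\PP^1$ are connected.

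\smallskip
\emph{Step 3.} We have $K_{\PP_x/\PP^1}=-3H_x+p\Lambda$ and $K_{\PP_y/\PP^1}=-3H_y+2\Lambda$. Adding the classes of $f_1$ and $f_2$, we obtain by adjunction
\[
K_{W/\PP^1}=(p^2-2)H_x+(p-2)H_y+\Lambda.
\]
This is the sum of $H_x+\Lambda$ and a nef class. Since two curves in a projective plane always meet, the projection $W\to\PP_x$ is surjective, and hence generically finite. Thus $H_x+\Lambda$ is nef and big on $W$, and so is $K_{W/\PP^1}$.

Finally, $K_{S/\PP^1}$ and $\nu^*K_{W/\PP^1}$ agree outside $\nu^{-1}(\Sigma)$, which has codimension at least two in the smooth variety $S$. Hence they agree on $S$, and $K_{S/\PP^1}$ is nef and big.
\end{proof}

\section{Fibers of Gauss maps}\label{sec:fibers}

Fix an ordinary elliptic curve $C$ and a finite morphism $C\to\PP^1$. With $S$ as in Proposition~\ref{prop:family}, we put
\[
Y_3=S\times_{\PP^1}C,\qquad Y_n=Y_3\times C_2^{\,n-3}\quad(n\geq3),
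\]
where $C_2$ is a smooth projective curve of genus two. The natural morphism $f:Y_n\to C$ is smooth with connected fibers. Since $K_C=0$, the divisor $K_{Y_3}$ is the pull-back of $K_{S/\PP^1}$ by a finite surjective morphism. Hence $Y_n$ is a smooth projective variety and $K_{Y_n}=K_{Y_n/C}$ is nef and big.

Let $m$ be a positive multiple of $p$. As $C$ is ordinary, it has a line bundle $\sL_0$ of order exactly $mp$. Then $\sL=F^*\sL_0=\sL_0^p$ has order exactly $m$. Choose a nowhere vanishing section $g$ of $\sL^m$. We use the setting of \S2 with
\begin{equation}\label{eq:data}
Y=Y_n,\qquad \sB_0=f^*\sL_0,\qquad \sG=T_{Y_n/C}.
\end{equation}
For $\lambda\in\kk^\times$, let $X_\lambda\subset B$ be the subscheme $\{u^m=\lambda f^*g\}$, where $u$ is the tautological section. The $X_\lambda$ are pairwise disjoint, and each is a $\mu_m$-torsor over $Y_n$.

\begin{lem}\label{lem:torsor}
The scheme $X_\lambda$ is a smooth projective variety satisfying \eqref{eq:tangent}, and $K_{X_\lambda}$ is nef and big.
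\end{lem}

\begin{proof}
In local trivializations of $\sL$ with transition functions $c_{ij}$, the section $g$ is given by units $g_i$ with $g_i=c_{ij}^mg_j$. Since $p\mid m$, the forms $dg_i/g_i$ glue to a regular $1$-form $\omega$ on $C$. Suppose $\omega=0$. Then $g_i=h_i^p$ for units $h_i$, and $h_i=c_{ij}^{m/p}h_j$. This trivializes $\sL^{m/p}$, contrary to the choice of $\sL$. So $\omega\neq0$. As $C$ is elliptic, $\omega$ has no zeros.

The differential of the local equation $u^m-\lambda f^*g_i$ is $-\lambda f^*(g_i\omega)$. It vanishes nowhere because $f$ is smooth, and its kernel is the inverse image of $T_{Y_n/C}$. Hence $X_\lambda$ is smooth and satisfies \eqref{eq:tangent}.

For the same reason, the curve $C'=\{u^m=\lambda g\}$ in the total space of $\sL$ is smooth. The direct image of $\sO_{C'}$ on $C$ is $\bigoplus_{i=0}^{m-1}\sL^{-i}$, so $h^0(\sO_{C'})=h^1(\sO_{C'})=1$. Thus $C'$ is connected of genus one. Since $X_\lambda=Y_n\times_CC'$, the scheme $X_\lambda$ is connected, and $K_{X_\lambda}=K_{X_\lambda/C'}$ is the pull-back of $K_{Y_n/C}$. It is therefore nef and big.
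\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
Take $Y=Y_n$ and $m=sp^e$. The bundle $\sG$ in \eqref{eq:data} has rank $n-1\geq2$, so Theorem~\ref{thm:criterion} applies. By Lemma~\ref{lem:torsor}, each $\varphi(X_\lambda)\subset\PN$ is a smooth variety with nef and big canonical divisor. Its Gauss map is the $\mu_m$-torsor $X_\lambda\to Y$ followed by the closed immersion $\iota$. Every fiber is isomorphic to $\mu_s\times\mu_{p^e}$, and so has exactly $s$ points. The varieties $\varphi(X_\lambda)$ are pairwise disjoint since $\varphi$ is injective, and they all have Gauss image $\iota(Y)$.
\end{proof}

\begin{rem}\label{rem:limits}
This argument does not apply to $n=2$, because a smooth family of curves of genus at least two over an elliptic curve is isotrivial in every characteristic \cite{Szpiro}. Also, the canonical divisors of our examples are trivial on the curves coming from the exceptional locus of $\nu:S\to W$, so they are not ample.
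\end{rem}

\section{Field extensions and Gauss maps of smooth varieties}

We first replace the given field extension by an \'etale covering.

\begin{lem}\label{lem:etale}
Let $K$ be a finitely generated field over $\kk$, and let $\tilde L/K$ be a finite Galois extension with group $G$. Then there are a finite group $\Gamma$ with a surjection $\Gamma\to G$, a smooth projective variety $Z$ with ample canonical divisor on which $\Gamma$ acts freely, and a $\Gamma$-equivariant inclusion $\tilde L\subset K(Z)$ over $\kk$.
\end{lem}

\begin{proof}
We use two known results. By de Jong \cite[Theorem~7.3]{dJ}, a variety with a faithful action of a finite group $G$ is dominated equivariantly by an open subset of a smooth projective variety $Z_1$, on which a finite group $\Gamma$ with a surjection to $G$ acts. We apply this to the normalization in $\tilde L$ of a model of $K$. By Serre \cite[Proposition~15]{Serre}, every finite group acts freely on some smooth projective surface. Let $Z_2$ be such a surface for $\Gamma$.

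The diagonal action on $Z_1\times Z_2$ is free, so $Q=(Z_1\times Z_2)/\Gamma$ is smooth and projective. By Bertini's theorem there is a smooth very ample divisor $D\subset Q$ such that $K_Q+D$ is ample. Its inverse image $Z\subset Z_1\times Z_2$ is a smooth ample divisor in a variety of dimension at least two, and hence is connected. The divisor $K_Z$ is ample by adjunction. Since $Z$ meets each fiber of $Z_1\times Z_2\to Z_1$, we have equivariant inclusions $\tilde L\subset K(Z_1)\subset K(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
\emph{Step 1.} Let $\tilde L$ be the Galois closure of $L/K$, and take $\Gamma\to G$ and $Z$ as in Lemma~\ref{lem:etale}. Let $\Gamma'\subset\Gamma$ be the inverse image of $\Gal(\tilde L/L)$, and put $I=\Gamma/\Gamma'$.

We use the construction of \S\ref{sec:fibers} with $n=3$ and $m=p$. Write $B_3$ for the total space of $f^*\sL$ on $Y_3$, and $M_\lambda\subset B_3$ for the threefold $\{u^p=\lambda f^*g\}$. The morphism $M_\lambda\to Y_3$ is finite and purely inseparable.

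The group $\Gamma$ acts freely on $\tilde Y=Z\times Y_3^{\,I}$, through its action on $Z$ and by permuting the other factors. The bundles
\[
\tilde\sB_0=\bigoplus_{j\in I}\pr_j^*f^*\sL_0,\qquad
\tilde\sG=\pr_Z^*T_Z\oplus\bigoplus_{j\in I}\pr_j^*T_{Y_3/C}\subset T_{\tilde Y}
\]
are naturally $\Gamma$-equivariant. They descend to bundles $\sB_0$ and $\sG\subset T_Y$ on the smooth projective variety $Y=\tilde Y/\Gamma$. The rank of $\sB_0$ and the corank of $\sG$ are both $|I|$, and $\sG$ has rank at least two. The total space of $F^*\sB_0$ is $B=\tilde B/\Gamma$, where $\tilde B=Z\times B_3^{\,I}$.

\smallskip
\emph{Step 2.} Fix $\lambda\in\kk\setminus\{0,1\}$. For $i\in I$, we define
\[
\tilde X_i=Z\times\prod_{j\in I}M_{\lambda_{ij}}\subset\tilde B,\qquad
\lambda_{ij}=\begin{cases}\lambda&\text{if }j=i,\\ 1&\text{if }j\neq i.\end{cases}
\]
By Lemma~\ref{lem:torsor}, each $\tilde X_i$ is a smooth projective variety with nef and big canonical divisor, and it satisfies \eqref{eq:tangent} with respect to $\tilde\sG$. The $\tilde X_i$ are pairwise disjoint because $M_1\cap M_\lambda=\emptyset$, and $\Gamma$ permutes them in the same way as it permutes $I$. If $o\in I$ denotes the trivial coset, then
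\[
X:=\Bigl(\bigsqcup_{i\in I}\tilde X_i\Bigr)\Big/\Gamma\ \simeq\ \tilde X_o/\Gamma'
\]
is a smooth projective subvariety of $B$. The quotient maps are \'etale, so $X$ satisfies \eqref{eq:tangent} and $K_X$ is nef and big. By Theorem~\ref{thm:criterion}, there is an embedding $X\subset\PN$ for which $\gamma_X:X\to\gamma_X(X)$ is the projection $X\to Y$.

\smallskip
\emph{Step 3.} Put $X'=\tilde Y/\Gamma'$. The morphism $X'\to Y$ is finite and \'etale. The morphism $X\to X'$ is finite and purely inseparable, because $\tilde X_o\to\tilde Y$ is. This proves (1).

The equivariant inclusion $\tilde L\subset K(\tilde Y)$ gives $K\subset K(\tilde Y)^\Gamma=K(Y)$. In the Galois extension $K(\tilde Y)/K(Y)$, the subgroup fixing $L$ pointwise is $\Gamma'$. Hence $L\cdot K(Y)=K(X')$. This field has degree $[\Gamma:\Gamma']=[L:K]$ over $K(Y)$, so it equals $L\otimes_KK(Y)$. Its Galois closure is $\tilde L\cdot K(Y)$, whose group is the image $G$ of $\Gamma$. This proves (2).

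For the last assertion, let $G$ be a transitive subgroup of the symmetric group on $s$ letters. We take $K=\kk(z_1,\dots,z_s)^G$ and $L=K(z_1)$.
\end{proof}

\section{Euler characteristics of Gauss images}

In this section $X\subset\PN$ is any smooth non-linear projective variety of dimension $n$, with hyperplane class $H$. Let $Y$ be the normalization of $\gamma(X)$. By Zak's theorem, the induced morphism $\pi:X\to Y$ is finite.

Let $\sE\subset\sO_X^{\oplus(N+1)}$ be the bundle of affine tangent spaces, that is, the pull-back by $\gamma$ of the tautological subbundle. We have the exact sequence
\[
0\to\sO_X(-1)\to\sE\to T_X(-1)\to0.
\]
Thus $A:=K_X+(n+1)H$ is the pull-back of the Pl\"ucker class, and it is ample.

Let $Z$ be the normalization of $Y$ in a normal closure of $K(X)/K(Y)$. Let $\rho:Z\to X$ be the natural finite morphism, and put $G=\Aut(Z/Y)$. For $g\in G$, we set
\[
\varphi_g=(\rho,\rho\circ g):Z\to X\times X,\qquad M_g=g^*\rho^*H-\rho^*H.
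\]
Two points with the same tangent space determine a tangent direction at each of them. This observation also underlies the injectivity criteria of \cite{KP,KN}. We use it to compute an intersection number with the diagonal $\Delta\subset X\times X$.

\begin{lem}\label{lem:diagonal}
We have $(\varphi_{g*}[Z]\cdot\Delta)=\int_Zc_n\bigl(\rho^*T_X\otimes\sO(M_g)\bigr)$.
\end{lem}

\begin{proof}
Since $\gamma\circ\rho\circ g=\gamma\circ\rho$, the subbundles $g^*\rho^*\sE$ and $\rho^*\sE$ of the trivial bundle coincide. The composite
\[
g^*\rho^*\sO_X(-1)\to\rho^*\sE\to\rho^*\bigl(T_X(-1)\bigr)
\]
is a section of $\rho^*T_X\otimes\sO(M_g)$. Its zero scheme is the locus where the two tautological line subbundles agree. This is the scheme $D=\varphi_g^{-1}(\Delta)$.

The normal bundle of $\Delta$ is $T_X$. By \cite[Proposition~6.1(a) and \S14.1]{Fulton}, the two sides of the formula are the degrees of
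\[
\bigl\{c(\rho^*T_X|_D)\cap s(D,Z)\bigr\}_0
\quad\text{and}\quad
\bigl\{c\bigl((\rho^*T_X\otimes\sO(M_g))|_D\bigr)\cap s(D,Z)\bigr\}_0,
\]
where $s(D,Z)$ is the Segre class. These classes are equal, because $\rho=\rho\circ g$ on $D$ and hence $\sO(M_g)|_D$ is trivial.
\end{proof}

\begin{lem}\label{lem:trace}
We have
\[
\chi(Y)=\frac{1}{|G|\deg\rho}\sum_{g\in G}\int_Zc_n\bigl(\rho^*T_X\otimes\sO(M_g)\bigr).
\]
\end{lem}

\begin{proof}
We use cohomology with coefficients in $\Ql$. The morphism $Z/G\to Y$ is a finite purely inseparable morphism of normal varieties, and so it is a universal homeomorphism. Hence $\rho^*\pi^*$ identifies $H^*(Y)$ with $H^*(Z)^G$. In particular $\pi^*$ is injective.

The fundamental class of $Z$ and Poincar\'e duality on $X$ define a map $\rho_*:H^*(Z)\to H^*(X)$ with $\rho_*\rho^*=\deg\rho$. Since $|G|^{-1}\sum_g g^*$ is a projector onto $\rho^*\pi^*H^*(Y)$, the operator
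\[
\Pi=\frac{1}{|G|\deg\rho}\sum_{g\in G}\rho_*g^*\rho^*
\]
is a projector of $H^*(X)$ onto $\pi^*H^*(Y)$. Thus $\chi(Y)=\sum_i(-1)^i\Tr(\Pi\mid H^i(X))$.

The operator $\rho_*g^*\rho^*$ is induced by the correspondence $\varphi_{g*}[Z]$. By the Lefschetz trace formula, its alternating trace is $(\varphi_{g*}[Z]\cdot\Delta)$. Now we apply Lemma~\ref{lem:diagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
(1) By assumption, the ample class $A$ is numerically a positive multiple of $H$. Since $\rho^*A$ is $G$-invariant, every $M_g$ is numerically trivial. Each integral in Lemma~\ref{lem:trace} is then equal to $\deg\rho\cdot\int_Xc_n(T_X)=\deg\rho\cdot\chi(X)$. Hence $\chi(Y)=\chi(X)$.

(2) Let $n=2$. Since $g$ is an automorphism which preserves $\rho^*A$, we have $\rho^*A\cdot M_g=0$ and $2\rho^*H\cdot M_g=-M_g^2$. The Hodge index theorem, applied on a resolution of $Z$, gives $M_g^2\leq0$. Using $K_X=A-3H$, we obtain
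\begin{align*}
\int_Zc_2\bigl(\rho^*T_X\otimes\sO(M_g)\bigr)
&=\deg\rho\cdot\chi(X)-\rho^*K_X\cdot M_g+M_g^2\\
&=\deg\rho\cdot\chi(X)-\tfrac12M_g^2\ \geq\ \deg\rho\cdot\chi(X).
\end{align*}
The inequality follows from Lemma~\ref{lem:trace}.
\end{proof}

\begin{rem}\label{rem:surfaces}
Let $X$ be a smooth non-linear surface with $b_1(X)=0$. Since $\pi^*$ is injective, neither $X$ nor $Y$ has odd cohomology, and $b_2(Y)\leq b_2(X)$. Theorem~\ref{thm:euler}\,(2) then shows that $\pi^*:H^*(Y,\Ql)\to H^*(X,\Ql)$ is an isomorphism. Thus the Gauss map of such a surface can fail to be generically injective only if $X$ has a finite morphism of separable degree greater than one onto a normal surface with the same $\ell$-adic cohomology.
\end{rem}

\end{document}
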